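\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{algo}{Algorithm}
\newtheorem{ass}{Assumption}
\newtheorem{rem}{Remark}
\newcommand{\e}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hP}{\hat P}
\newcommand{\hG}{\hat G}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\cut}[1]{\Vert #1\Vert_{\square}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Two nominations per node recover the large-scale structure of a network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Network surveys usually record a few names per respondent, chosen by a mechanism the analyst does not know. Existing guarantees for such data rely on a low-rank model, require a growing number of names, or concern only connectivity. We show that two names per respondent are enough to estimate the large-scale structure of a network consistently, with no block or low-rank model and with arbitrary dependence among the names on each list. Structure at scale $t$ is described by the personalized PageRank operator of the expected nomination network, with walks of length about $t$. Suppose that no transition probability exceeds $1/d$ and that the stationary probabilities are comparable. Then following the reported names recovers this structure, uniformly over bounded test functions, with error $t^{-1/2}+(t/d)^{1/2}$ up to a power of $\log t$, whatever the size of the network. We prove that this rate is minimax up to the logarithmic factor. As a consequence, communities can be detected consistently and in polynomial time from two names per node, even when their internal spectral gap is almost as small as $1/d$.
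\end{abstract}

\section{Introduction}\label{sec:intro}

Much of network analysis concerns structure on a scale well beyond a single neighborhood, such as communities, hierarchies of communities, and latent geometry. Random walks give a common description of these. A community is a set that a walk is slow to leave, and latent coordinates are functions that change slowly along a walk. PageRank clustering \citep{acl}, Markov stability \citep{dyb} and diffusion maps \citep{cl} are all built on this idea.

In practice the network is often seen only through nominations. A person with hundreds of acquaintances is asked for three or five names, and it has long been known that such designs distort network statistics \citep{hl,kos}. The names are not a neutral sample either. Respondents have their own preferences, and recalling one friend brings another to mind.

\citet{llz} modeled individual preferences by giving each node of a stochastic block model its own nomination function. They proved that spectral clustering on the right singular vectors is consistent when all nominations are independent and degrees grow at least as fast as the logarithm of the number of nodes $n$. They left open the treatment of dependent nominations from the same node, and of structures other than communities.

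Several lines of work deal with fewer edges. For independent edges and bounded degree $k$, regularization gives an operator norm error of order $k^{-1/2}$ \citep{llv}, which does not vanish and swamps any smaller spectral gap. \citet{bcn} and \citet{cs} showed that the eigenvectors of an unsymmetrized sparse matrix are informative at bounded degree. Their sharp results assume independent entries and a mean of low rank or low effective rank. Mixing and metastability of walks on sparse random digraphs are understood for configuration and block models \citep{bcs,bpq}.

Without a model, spectral approximations can be obtained by sampling edges according to effective resistances \citep{ss} or, with an additive error, according to degrees \citep{lee}. Both schemes take at least logarithmically many edges per node, with known sampling probabilities. For a general Markov chain, the theory of policy evaluation requires the number of samples per state to exceed the horizon \citep{lwcc}. For a bounded number $k\ge2$ of uniform nominations, \citet{cc} recently proved the conjecture of \citet{hktzz} that, in expectation, only $O(n/k)$ true edges join different components of the sample. Their theorem holds for every graph, but it concerns connectivity. \citet{lmks} proved a giant component result for subsampled nearest neighbor graphs, and observed numerically that spectral methods work well when each point keeps two of its hundred nearest neighbors.

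Here we prove that two names per node preserve the slow behavior of the random walk, asymptotically without loss. The respondents must be independent, but each list may have any joint distribution, the expected network may be directed and of any rank, and neither degrees nor sampling probabilities need to be known. If each respondent's choices are spread over at least $d$ candidates, the result covers all time scales $t$ with $1\ll t\ll d$, up to logarithms, and no method does substantially better. This addresses both questions of \citet{llz}, and gives a theoretical basis for the observation of \citet{lmks}.

Section~\ref{sec:model} sets up the framework and the estimators. Section~\ref{sec:theory} states the main theorem, its consequence for community detection, and the lower bound. Section~\ref{sec:disc} discusses limitations. Proofs are given in the Appendix.

\section{Random walks on networks with edge nominations}\label{sec:model}

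\subsection{A general nomination framework with dependent lists}

Each node $u\in[n]$ reports a nonempty list of names. Let $\tilde A_{uv}\ge0$ be the weight that $u$ gives to $v$, usually 0 or 1, and define the stochastic matrices
\[
\hP_{uv}=\frac{\tilde A_{uv}}{\sum_w\tilde A_{uw}},\qquad P=\e\hP .
\]
We call the walk with transition matrix $\hP$ the \emph{nomination walk}. The unobserved matrix $P$ is the target of inference: $P_{uv}$ is the probability that a name picked from the list of $u$ is $v$.

If each node names a uniform subset of its neighbors in a fixed undirected network, then $P$ is the simple random walk on that network. The same is true if the first name is uniform and the others depend on it, as long as each is marginally uniform. If respondents have preferences, $P$ is the walk tilted by those preferences. The model of \citet{llz}, conditioned on nonempty lists, is a case in which $P_{uv}$ depends on $v$ only through its community.

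\subsection{Network structure at a given scale}

Fix $t\ge2$ and let $\gamma=1-1/t$. The personalized PageRank matrices of $P$ and $\hP$ are
\[
G=\frac1t\,(I-\gamma P)^{-1},\qquad \hG=\frac1t\,(I-\gamma\hP)^{-1}.
\]
For a node attribute $f$, the value $(Gf)_u$ is the mean of $f$ at the end of a walk from $u$ whose length is geometric with mean $t-1$. The features of the network that survive at scale $t$ form the set $\cS_t$ below, and we estimate it by $\hat\cS_t$:
\[
\cS_t=\{Gf:f\in[-1,1]^n\},\qquad \hat\cS_t=\{\hG f:f\in[-1,1]^n\}.
\]
For well separated communities, $\cS_t$ consists of vectors that are nearly constant on each community. For a spatial network, it consists of smooth functions of position. The set is also quantitative, since it records how strongly each feature is damped.

Let $\pi$ be a stationary distribution of $P$. We write $\ip xy=\sum_u\pi_ux_uy_u$, and $\norm\cdot_1$ and $\norm\cdot_2$ for the norms of $L^1(\pi)$ and $L^2(\pi)$. Sets are compared by the Hausdorff distance $d_H$ induced by $\norm\cdot_1$, and matrices by the cut norm
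\[
\cut M=\sup_{f\in[-1,1]^n}\norm{Mf}_1 .
\]
A small value of $d_H(\hat\cS_t,\cS_t)$ means both that every true feature appears in the data and that every feature found in the data is real.

\subsection{Community detection under the general framework}

In a very sparse network, singular vectors may concentrate on a few nodes. The following version of spectral clustering avoids this by searching over $\hat\cS_t$, whose elements have bounded entries.

\begin{algo}\label{algo}
Given $\tilde A$, a scale $t$ and the number of communities $K$:
\begin{enumerate}
\item For $j=1,\dots,K$, choose $x_j\in\hat\cS_t$ to maximize the squared Euclidean distance from the span of $x_1,\dots,x_{j-1}$.
\item Apply $K$-means to the rows of the matrix $[x_1,\dots,x_K]$.
\end{enumerate}
\end{algo}

We only assume that each optimization is solved to within a factor of two. Step 1 maximizes a positive semidefinite quadratic form over a cube, so this accuracy is attained in randomized polynomial time by semidefinite programming \citep{nes}. For Step 2 see \citet{kss}.

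\section{Theoretical properties}\label{sec:theory}

Throughout, $c$ and $C$ denote positive absolute constants whose values may change.

\subsection{Consistency of the nomination walk}

\begin{ass}\label{A1}
The rows of $\hP$ are independent, and for some $\kappa\in[1/2,1)$ we have $\e\sum_v\hP_{uv}^2\le\kappa$ for all $u$.
\end{ass}

For an unweighted list of $k_u$ distinct names, the condition reads $\e(1/k_u)\le\kappa$. It holds with $\kappa=1/2$ if everyone gives at least two names, and it suffices that each node gives a second name with some fixed probability. Nothing is assumed about dependence within a list.

\begin{ass}\label{A2}
$P_{uv}\le1/d$ for all $u,v$, and $\max_u\pi_u\le b\min_u\pi_u$.
\end{ass}

For the simple random walk on an undirected network, $d$ is the minimum degree and $b$ is the ratio of the largest degree to the smallest.

\begin{thm}[Consistency of the nomination walk]\label{thm:main}
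Suppose Assumptions \ref{A1} and \ref{A2} hold. Let $t\ge2$ and $r=\lceil2\log t/\log(1/\kappa)\rceil$, and define
\[
\mathrm{err}_t=\cut{\hG-G\hP^r}+\cut{G-\hG P}.
\]
Then $d_H(\hat\cS_t,\cS_t)\le\mathrm{err}_t$, and
\begin{equation}\label{eq:main}
\e\,\mathrm{err}_t\le Cb^3r^{10}\left(\frac1{\sqrt t}+\sqrt{\frac td}\right).
\end{equation}
\end{thm}

The first claim is immediate, because $\hP^r$ and $P$ map $[-1,1]^n$ into itself. The bound \eqref{eq:main} does not involve $n$ or any spectral property of $P$. For fixed $b$ and $\kappa$, it tends to zero whenever $t\to\infty$ and $t\log^{20}t=o(d)$.

The factors $\hP^r$ and $P$ cannot be dropped. With two uniform names in a large complete network, about a fraction $e^{-2}$ of the nodes are named by nobody. Their indicator $f$ satisfies $\hG f=f/t$, whereas $Gf$ is close to $e^{-2}$ for large $t$. Theorem~\ref{thm:main} says that such distortions are confined to the last $O(\log t)$ steps of the walk.

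\begin{rem}
Slow eigenvectors are preserved together with their relaxation rates. Let $x\in\mathbb C^n$, $\norm x_\infty\le1$, be a right eigenvector of either $P$ or $\hP$ with eigenvalue $1-a/t$. Applying the definition of $\mathrm{err}_t$ to its real and imaginary parts shows that both $Gx$ and $\hG x$ are within $2\,\mathrm{err}_t+r|a|/t$ of $x/(1+\gamma a)$ in $\norm\cdot_1$.
\end{rem}

There are two obstacles to the proof. The two walks have the same averaged law only until a node is revisited, which may happen after about $\sqrt d$ steps. Also, $f$ may depend on the data. We therefore do not couple the walks. We show instead that $r$ steps of the nomination walk map all bounded vectors into a class of effective dimension about $n/d$. A decoupling identity makes this class independent of the lists on which it is evaluated. The resulting error is proportional to the square root of an energy of $\hG f$, and the same estimates bound this energy in terms of itself.

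\subsection{Consistency of community detection}

Let $c_u\in[K]$ be community labels, and let $\Pi$ be the projection in $L^2(\pi)$ onto vectors that are constant on communities. Let $\phi=\sum_{c_u\ne c_v}\pi_uP_{uv}$ be the probability that a step changes community. The internal spectral gap $\lambda$ is the largest number such that
\[
\frac12\sum_{c_u=c_v}\pi_uP_{uv}(x_u-x_v)^2\ge\lambda\norm{x-\Pi x}_2^2\quad\text{for all }x .
\]
The network is otherwise unrestricted.

\begin{coro}[Consistency of Algorithm \ref{algo}]\label{coro}
Suppose Assumptions \ref{A1} and \ref{A2} hold and each community has at least $\alpha n$ nodes. The expected proportion of nodes misclassified by Algorithm~\ref{algo}, under the best permutation of labels, is at most
\[
C'\left\{t\phi+\frac1{\sqrt{t\lambda}}+\log^{10}t\left(\frac1{\sqrt t}+\sqrt{\frac td}\right)\right\},
\]
where $C'$ depends only on $K,\alpha,b,\kappa$. If these four are fixed, $d\to\infty$, $\phi/\lambda\to0$ and $\lambda d/\log^{20}d\to\infty$, then the proportion tends to zero when $t\lambda\to\infty$ slowly enough.
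\end{coro}

The condition $\phi/\lambda\to0$ is the usual one for spectral clustering of a \emph{fully observed} network without a generative model \citep{psz}. Observing only two names per node adds the requirement that $\lambda$ be somewhat larger than $1/d$. By comparison, a perturbation argument with operator norm error $k^{-1/2}$ needs $k\lambda^2\to\infty$. For example, suppose each community is a ring in which every node knows its $d$ nearest nodes, so that $\lambda$ is of order $(d/n)^2$. If $d=n^{0.7}$ and $\phi=o(\lambda)$, that argument requires more than $n^{1.2}$ samples per node, while Corollary~\ref{coro} requires two.

Preferences need not be known. Suppose the true network has comparable degrees and preferences change its transition probabilities by bounded factors. Then, under Assumption~\ref{A2} with bounded $b$, both $\phi$ and $\lambda$ are within constant factors of their values in the true network.

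\subsection{Optimality}

Both terms in \eqref{eq:main} are necessary for any estimator, even when names are drawn independently and $b=1$.

\begin{thm}[Minimax lower bound]\label{thm:lower}
Let $k\ge2$ and $d$ be integers and let $Ck\le t\le d$, with $C$ sufficiently large. Suppose each node $u$ reports $k$ independent draws from row $u$ of $P$. For every estimator $\tilde\cS$ there are $n$ and a doubly stochastic $n\times n$ matrix $P$ with entries at most $1/d$ such that
\[
\e\,d_H(\tilde\cS,\cS_t)\ge\frac c{\sqrt k}\left(\frac1{\sqrt t}+\sqrt{\frac td}\right).
\]
\end{thm}

This design satisfies Assumption~\ref{A1} with $\kappa=3/4$. Hence, for bounded $k\ge2$, the estimator $\hat\cS_t$ is minimax up to a power of $\log t$. The next two remarks show that Theorem~\ref{thm:main} needs both $\kappa<1$ and some condition on $\pi$.

\begin{rem}[One name is not enough]
If $P_{uv}=1/n$ and each node gives one name, the data form a uniform random mapping. With probability bounded away from zero it has a component of size between $n/3$ and $2n/3$ \citep{ald}. The $\pm1$ indicator $x$ of this component satisfies $\hG x=x$, while every element of $\cS_t$ is within $1/t$ of a constant. On this event $d_H(\hat\cS_t,\cS_t)\ge2/3-1/t$.
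\end{rem}

\begin{rem}[Some balance is needed]
For integers $t\ge2$ and $d\ge4$, take $d$ complete $d$-ary trees with $t$ levels. Let $P$ move to a uniform child, and from a leaf to a uniform root, and let each node give two independent names. Let $U$ be the set reachable from the roots through nominations, and let $f$ indicate all $P$-successors of $U$. Then $\norm{Gf}_1=\norm f_1\le3/t$. However, $Pf=1$ on $U$, and the nomination walk stays in $U$ from time $t$ on, so $\hG Pf\ge\gamma^t\ge1/4$. Thus $\mathrm{err}_t\ge1/4-3/t$, however large $d$ is.
\end{rem}

\section{Discussion}\label{sec:disc}

Short nomination lists retain the slow dynamics of a network, and the natural way to extract them is to follow the names in the direction in which they were given. For a bounded list length, the range of recoverable scales is determined by how many people a respondent could have named, and the number actually named affects only the constants.

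The results have several limitations. The guarantees are averages over nodes. They concern large scales, so they complement those of \citet{llz}, where a constant fraction of edges may cross between communities and consistency comes from growing degrees. The logarithmic factor and the dependence on $b$ have not been optimized, and networks with very large hubs are not covered. Finally, empty lists and dependence between respondents, such as deliberate reciprocation, would require further ideas.

\appendix
\section{Proofs}

Since $\mathrm{err}_t\le4$, Theorem~\ref{thm:main} is trivial for $d<t$. If $d>t^2$, Assumption~\ref{A2} still holds with $d$ replaced by $t^2$. In Sections \ref{app:short}--\ref{app:main} we therefore assume $t\le d\le t^2$ and prove the bound $Cb^3r^{10}\sqrt{t/d}$. In this range
\[
r\ge2,\qquad e^{-r}\le\kappa^r\le1/d,\qquad 1/d\le1/\sqrt{td},\qquad t^{-1/2}\le\sqrt{t/d}.
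\]

Write $\Delta=\hP-P$, and let $1_R$ be the diagonal matrix indicating a set $R$. For a matrix $S$, let $S^*$ be its adjoint in $L^2(\pi)$ and let $F(S)=n^{-1}\sum_{u,v}S_{uv}^2$. Assumption~\ref{A2} gives $\pi_u\le b/n$, $\operatorname{tr}(S^*S)\le bnF(S)$ and $F(P)\le1/d$. The matrices $P$ and $G$ are contractions in $\norm\cdot_1$ and $\norm\cdot_2$. Define the energy
\[
\cE(x)=\sum_{u,v}\pi_uP_{uv}\big(x_v-(Px)_u\big)^2=\norm x_2^2-\norm{Px}_2^2 .
\]
It is a positive semidefinite quadratic form, so $\cE(x+y)\le2\cE(x)+2\norm y_2^2$. By Jensen's inequality, $\e\norm{\Delta x}_2^2\le\cE(x)$ for nonrandom $x$.

\subsection{Short walks}\label{app:short}

Call $M$ \emph{admissible} if $M=P+\operatorname{diag}(a)\Delta$ for a nonrandom $a\in[0,1]^n$. Such a matrix is stochastic, has independent rows and mean $P$, and satisfies $\e\sum_vM_{uv}^2\le\kappa$ by convexity. Put
\[
\Lambda=eb(r+1)^3,\qquad X(M)=\sum_{j=1}^r\sum_w\big((\pi M^j)_w-\Lambda\pi_w\big)_+ .
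\]
For $0\le j\le r$ and all $z$, Jensen's inequality gives
\begin{equation}\label{eq:transfer}
\norm{M^jz}_2^2\le\sum_w(\pi M^j)_wz_w^2\le\Lambda\norm z_2^2+X(M)\norm z_\infty^2 .
\end{equation}
The next lemma uses the standard device of revealing a row when a walk first needs it; see, for example, \citet{bcs}. A path is \emph{simple} if its nodes are distinct.

\begin{lem}\label{lem:short}
Let $M,M_1,\dots,M_m$ be admissible.
\begin{enumerate}
\item[(a)] A walk from a fixed node that uses $M_i$ at step $i$ is simple with probability at least $1-m^2/d$, where the probability includes the randomness of the lists.
\item[(b)] $\e F(M^r)\le6r^2/d$.
\item[(c)] $\e X(M)\le2r^3/d$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Until the first repetition, the current row has not been used, so the next node is drawn from the corresponding row of $P$. The first repetition thus occurs at step $i$ with probability at most $i/d$.

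(b) The sum $\sum_v(M^r)_{uv}^2$ is the probability that two walks from $u$, independent given $M$, are at the same node at time $r$. Call step $i$ bad if either walk lands on a node that one of them occupied at an earlier time, or if they move from different nodes to the same node. Until the first bad step the current rows are unused. Each walk then moves according to $P$, and the two moves are independent when the walks are apart. So step $i$ is the first bad one with probability at most $(4i+1)/d$, and these bounds sum to at most $5r^2/d$. Without a bad step, the walks can agree at time $r$ only by agreeing at all times. This has probability at most $\kappa^r\le1/d$.

(c) Fix $j\le r$. Let $\pi_wZ_w$ be the part of $(\pi M^j)_w$ contributed by simple paths. By (a), the other paths have expected total mass at most $r^2/d$. Clearly $\e Z_w\le1$.

For $1\le m\le r$, expand $Z_w^m$ as a sum over $m$ paths ending at $w$. Fix one term and let $U$ be the set of nodes on its paths, so that $w\in U$ and $|U|\le(r+1)^2$. The term depends only on the rows in $U$. Split each path in a further factor $Z_w$ at its first visit to $U$, say at time $i$ and node $v$. The continuations have total weight at most one. The initial segment uses distinct rows outside $U$. Hence
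\[
\e[Z_w\mid\text{rows in }U]\le\frac1{\pi_w}\sum_{i=0}^j\sum_{v\in U}(\pi P^i)_v\le b(r+1)^3=\Lambda/e .
\]
It follows that $\e Z_w^{m+1}\le(\Lambda/e)\,\e Z_w^m$, and so $\e(Z_w-\Lambda)_+\le\Lambda^{-r}\e Z_w^{r+1}\le e^{-r}\le1/d$. Multiply by $\pi_w$, sum over $w$, add the paths that are not simple, and sum over $j$.
\end{proof}

\subsection{Decoupling and uniform bounds}

We separate one factor $\Delta$ from the rest of a product by a random subset, in the spirit of \citet{bt}. Let $R$ contain each node with probability $\theta=1/r$, independently of everything else, and let $\e_R$ denote the average over $R$. Define
\[
Q=P+\frac{1_{R^c}\Delta}{1-\theta},\qquad M_R=P+\frac{1_{R^c}\Delta}{1+\theta}.
\]
Neither matrix depends on the lists of the nodes in $R$, and $M_R$ is admissible given $R$. For $u\notin R$, their rows are $(\hP_u-\theta P_u)/(1-\theta)$ and $(\hP_u+\theta P_u)/(1+\theta)$. Since $\{(1+\theta)/(1-\theta)\}^r\le9$, we have the entrywise bound
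\begin{equation}\label{eq:dom}
|Q^j|\le9M_R^j,\qquad 0\le j\le r,
\end{equation}
and the same bound holds for the weight of each path.

\begin{lem}\label{lem:dec}
For $0\le i,j\le r$,
\[
\e\,\cut{\hP^i\Delta\hP^j-r\,\e_R[Q^i1_R\Delta Q^j]}\le Cr^3/d .
\]
\end{lem}

\begin{proof}
Expand both products over paths of $i+j+1$ steps. Along a simple path the factors use distinct rows, so the average over $R$ factorizes. Since $\e_RQ=\hP$ and $r\,\e_R1_R=I$, simple paths cancel exactly. The cut norm of a matrix $N$ is at most $\sum_{u,v}\pi_u|N_{uv}|$. On the remaining paths, use \eqref{eq:dom} and $|\Delta|\le\hP+P$, and note that $(\hP+P)/2$ is admissible. Lemma~\ref{lem:short}(a) bounds their expected contribution by $(2+162r)(2r+1)^2/d$.
\end{proof}

We use two standard inequalities \citep[Lemma 6.3 and Theorem 4.12, in their one-sided forms]{lt}. Let $\epsilon_i$ be independent uniform signs. \emph{Symmetrization} states that, for independent processes $Y_i(h)$,
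\[
\e\sup_h\sum_i\{Y_i(h)-\e Y_i(h)\}\le2\,\e\sup_h\sum_i\epsilon_iY_i(h).
\]
\emph{Contraction} states that, for $L$-Lipschitz functions $\varphi_i$ and a bounded set of vectors $y$,
\[
\e\sup_y\sum_i\epsilon_i\varphi_i(y_i)\le L\,\e\sup_y\sum_i\epsilon_iy_i .
\]
By rescaling, contraction also holds with weights $\pi_i$ in both sums.

\begin{lem}\label{lem:emp}
Let the set $R$, the number $q>0$ and the matrix $S$ be nonrandom, with absolute row sums of $S$ at most 9. Put $\delta=r/d+F(S)$, $z(h)=1_R\Delta Sh$ and
\[
\cH(S,q)=\{h\in[-1,1]^n:\cE(h)+\cE(Sh)\le q\}.
\]
With suprema taken over $h\in\cH(S,q)$ and over $g$ in any nonrandom subset of $[-1,1]^n$:
\begin{enumerate}
\item[(a)] $\e\sup_h\norm{Pz(h)}_1\le Cb\sqrt{q\delta}$;
\item[(b)] $\e\sup_{g,h}\ip g{z(h)}\le Cb\sqrt{q\delta}+C\,\e\sup_g\ip\epsilon g$;
\item[(c)] $\e\sup_h\{\norm{z(h)}_2^2-\cE(Sh)\}\le Cb\sqrt{q\delta}$.
\end{enumerate}
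\end{lem}

\begin{proof}
We first show that, for every fixed $s\in\{-1,1\}^n$,
\begin{equation}\label{eq:core}
\e\sup_h\ip s{z(h)}^2\le2b^2q\delta .
\end{equation}
The coordinates of $z(h)$ are independent and centered, so $\e\ip s{z(h)}^2\le(b/n)\cE(Sh)$ for all $h\in\mathbb R^n$. In particular, this linear functional vanishes almost surely on the kernel of the quadratic form $\mathcal N(h)=\cE(h)+\cE(Sh)$. If $(h_i)$ is an $\mathcal N$-orthonormal basis modulo that kernel, the Cauchy--Schwarz inequality bounds the left side of \eqref{eq:core} by $q(b/n)\sum_i\cE(Sh_i)$.

Let $\mathcal U$ be the span of the eigenvectors of $P^*P$ with eigenvalue at most $1/2$. Its codimension is at most $2\operatorname{tr}(P^*P)$, and $\mathcal N(h)\ge\norm h_2^2/2$ on $\mathcal U$. Choose an $\mathcal N$-orthonormal basis of $\mathcal U$ that is also orthogonal in $L^2(\pi)$, and extend it to obtain $(h_i)$. The vectors in $\mathcal U$ have $\norm{h_i}_2^2\le2$, so together they contribute at most $2\operatorname{tr}(S^*S)$ to the sum. Each other vector contributes at most one. Thus $\sum_i\cE(Sh_i)\le2bn\{F(S)+F(P)\}$, which proves \eqref{eq:core}.

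(a) The matrix $P^*$ is stochastic, with entries $P^*_{uv}=\pi_vP_{vu}/\pi_u\le b/d$. We sample from all its rows at once by a weighted form of min-wise hashing \citep{bro}. Take independent standard exponential variables $\tau_v$, and let $W_u$ be the node $v$ that minimizes $\tau_v/P^*_{uv}$. Then $W_u$ is distributed as row $u$ of $P^*$, and the minimum is standard exponential. Unless this minimum exceeds $r$, we have $\tau_{W_u}\le br/d$. The number $N$ of distinct values among the $W_u$ therefore satisfies
\[
\e N\le n(br/d+e^{-r})\le2bnr/d .
\]
Put $Y_v(h)=\sum_{u:W_u=v}\pi_uz(h)_u$. By Jensen's inequality,
\[
\norm{Pz(h)}_1=\sum_v\Big|\sum_uP^*_{uv}\pi_uz(h)_u\Big|\le\e_W\sum_v|Y_v(h)| .
\]
Condition on $W$. The processes $Y_v$ are independent and at most $N$ of them are nonzero, so $\sum_v\e|Y_v(h)|\le(Nbq/n)^{1/2}$. Symmetrization, followed by contraction for the absolute value, gives
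\[
\e\sup_h\sum_v|Y_v(h)|\le(Nbq/n)^{1/2}+2\,\e\sup_h\sum_v\epsilon_vY_v(h).
\]
Apply \eqref{eq:core} with $s_u=\epsilon_{W_u}$, and average over $W$.

(b) The terms $\pi_ug_uz(h)_u$ are independent and centered, and $|z(h)_u|\le18$. Symmetrize, write $4gz=(g+z)^2-(g-z)^2$, and apply contraction to the square function on $[-19,19]$. This leaves $C\,\e\sup_g\ip\epsilon g+C\,\e\sup_h|\ip\epsilon{z(h)}|$, and \eqref{eq:core} applies.

(c) Use $\e\norm{z(h)}_2^2\le\cE(Sh)$, symmetrization, contraction for the square function, and \eqref{eq:core}.
\end{proof}

We now pass to a class that depends on the data. Let
\[
\cD(h)=\cE(h)+\norm{h-Ph}_2^2+\norm{h-\hP h}_2^2,\qquad \cH_*=\{h\in[-1,1]^n:\cD(h)\le1/t\}.
\]
With $h$ ranging over $\cH_*$, and $g$ over vectors in $[-1,1]^n$ with $\norm g_2^2\le1/t$, define the nonnegative random variables
\begin{align*}
T_1&=\sup_h\norm{P\Delta\hP^rh}_1, & T_2&=\sup_{g,h}\ip g{\hP^r\Delta\hP^rh},\\
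T_3&=\sup_h\{\norm{\Delta Ph}_2^2-\cE(Ph)\}, & T_4&=\sum_{j<r}\cut{P\Delta\hP^jP}.
\end{align*}

\begin{lem}\label{lem:T}
\[
\e T_1\le\frac{Cb^{3/2}r^{9/2}}{\sqrt{td}},\qquad \e T_2\le\frac{Cb^{5/2}r^{15/2}}{\sqrt{td}},\qquad \e T_3\le\frac{Cbr^{1/2}}{\sqrt{td}},\qquad \e T_4\le\frac{Cbr^4}{\sqrt d}.
\]
\end{lem}

\begin{proof}
Fix $R$ and put $S=Q^r$. For $h\in\cH_*$, each coordinate of $z=(Q-I)h$ has the form $\beta(\hP h-h)_u+(1-\beta)(Ph-h)_u$ with $\beta\in[0,2]$. Thus $\norm z_2\le3/\sqrt t$ and $\norm z_\infty\le6$. Since $Sh-h=\sum_{j<r}Q^jz$, the bounds \eqref{eq:dom} and \eqref{eq:transfer} give
\[
\cE(h)+\cE(Sh)\le3\cE(h)+2\norm{Sh-h}_2^2\le q:=Cr^2\{\Lambda/t+X(M_R)\}.
\]
Hence $\cH_*\subseteq\cH(S,q)$. Both $S$ and $q$ are determined by $R$ and the lists outside $R$, so Lemma~\ref{lem:emp} applies conditionally on these. By \eqref{eq:dom} and Lemma~\ref{lem:short}, $\e q\le Cbr^5/t$ and $\e\delta\le Cr^2/d$. Therefore
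\begin{equation}\label{eq:qd}
\e\sqrt{q\delta}\le Cb^{1/2}r^{7/2}/\sqrt{td}.
\end{equation}

For $T_1$, use Lemma~\ref{lem:dec} with $i=0$ and $j=r$, move the supremum inside $\e_R$, enlarge $\cH_*$ to $\cH(S,q)$, and apply Lemma~\ref{lem:emp}(a). This gives $\e T_1\le Crb\,\e\sqrt{q\delta}+Cr^3/d$, and \eqref{eq:qd} yields the claim.

For $T_2$, the same steps with $i=j=r$ reduce the problem to bounding $\sup_{g,h}\ip{S^*g}{1_R\Delta Sh}$. By \eqref{eq:dom}, $|(S^*g)_w|\le9(\pi M_R^r)_w/\pi_w$. Let $J=\{w:(\pi M_R^r)_w>2\Lambda\pi_w\}$. Since $\sum_{w\in J}(\pi M_R^r)_w\le2X(M_R)$, the coordinates in $J$ contribute at most $CX(M_R)$. The vectors $g'=1_{J^c}S^*g/(18\Lambda)$ lie in $[-1,1]^n$, their class does not depend on the lists in $R$, and
\[
\e_\epsilon\sup_g\ip\epsilon{g'}\le t^{-1/2}\,\e_\epsilon\norm{S1_{J^c}\epsilon}_2\le\{bF(S)/t\}^{1/2}\le b\sqrt{q\delta}.
\]
Lemma~\ref{lem:emp}(b) now gives $\e T_2\le Cr\{\Lambda b\,\e\sqrt{q\delta}+\e X(M_R)\}+Cr^3/d$, which has the stated order.

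For $T_3$, note that $\cE(Ph)\le2\cE(h)+2\norm{h-Ph}_2^2$, so $\cH_*\subseteq\cH(P,3/t)$. Apply Lemma~\ref{lem:emp}(c) with $R=[n]$.

For each term of $T_4$, apply Lemma~\ref{lem:dec} with $i=0$, and then Lemma~\ref{lem:emp}(a) with $S=Q^jP$. Here $\cH(S,82)=[-1,1]^n$, and $F(S)\le81/d$ because $M_R^jP$ is stochastic with entries at most $1/d$. Each term thus has mean at most $Cbr^{3/2}/\sqrt d+Cr^3/d$.
\end{proof}

\subsection{Consistency of the nomination walk}\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f\in[-1,1]^n$ be arbitrary, and put
\[
h=\hG f,\quad x=\hP^rh,\quad \xi=\Delta x,\quad y=Ph,\quad g=h-y,\quad \rho^2=1+t\cD(h).
\]
Then $h/\rho\in\cH_*$, and $g/(2\rho)$ is an allowed test vector in $T_2$. From $h-\hP h=(f-\hP h)/t$ and $g-\xi=(h-\hP h)+\Delta(h-x)$, we get
\begin{equation}\label{eq:sup}
\norm{h-\hP h}_\infty\le2/t,\qquad\norm{h-x}_\infty\le2r/t,\qquad\norm{g-\xi}_\infty\le5r/t .
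\end{equation}
We first bound $\rho$ uniformly in $f$.

\emph{Step 1: the smooth part $y$.} Since $y-Py=Pg$, we have $\norm{y-Py}_1\le\eta:=5r/t+T_1\rho$. As $y\in[-1,1]^n$,
\[
\cE(y)=\ip{y-Py}{y+Py}\le2\eta,\qquad\norm{y-Py}_2^2\le2\eta .
\]
Also $\norm{\Delta y}_2^2\le\cE(y)+T_3\rho^2$, so $\norm{\hP y-y}_2^2\le8\eta+2T_3\rho^2$. Telescoping and \eqref{eq:transfer} give
\begin{equation}\label{eq:y}
\norm{\hP^ry-y}_2^2\le r^2\{\Lambda(8\eta+2T_3\rho^2)+4X(\hP)\}.
\end{equation}

\emph{Step 2: the rough part $g$.} Write $g=(h-x)+\hP^rg+(\hP^ry-y)$. By \eqref{eq:sup}, $g=\hP^r\xi+w$ with $\norm w_2\le7r/t+\norm{\hP^ry-y}_2$. Taking the inner product with $g$ yields $\norm g_2^2\le2T_2\rho^2+\norm g_2\norm w_2$, and hence
\begin{equation}\label{eq:g}
\norm g_2^2\le4T_2\rho^2+\norm w_2^2 .
\end{equation}

\emph{Step 3: closing the bound.} We have $\cD(h)\le2\cE(y)+3\norm g_2^2+4/t^2$. Substitute \eqref{eq:y} and \eqref{eq:g}, and use $\rho\le\rho^2$. For an absolute constant $C_0$, this gives
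\[
\rho^2\le C_0r^3\Lambda+\Theta(r^2+\rho^2),\qquad \Theta:=C_0t\{r^2\Lambda(T_1+T_3)+T_2+X(\hP)\}.
\]
The variable $\Theta$ does not depend on $f$. By Lemmas \ref{lem:short} and \ref{lem:T} and Markov's inequality,
\begin{equation}\label{eq:theta}
\mathbb P(\Theta>1/2)\le Cb^{5/2}r^{19/2}\sqrt{t/d}.
\end{equation}
On the event $\Theta\le1/2$, we have $\rho\le Cb^{1/2}r^3$ for all $f$ simultaneously.

\emph{Step 4: the first norm.} Since $x=t^{-1}\hP^rf+\gamma Px+\gamma\xi$ and $tG=I+t\gamma GP$,
\[
x-G\hP^rf=t\gamma G\xi=\gamma\xi+t\gamma^2GP\xi .
\]
Now $\norm\xi_1\le5r/t+\norm g_2\le5r/t+\rho/\sqrt t$ and $\norm{P\xi}_1\le T_1\rho$. Together with \eqref{eq:sup}, this shows that on the event $\Theta\le1/2$,
\[
\cut{\hG-G\hP^r}\le7r/t+Cb^{1/2}r^3(t^{-1/2}+tT_1).
\]
Off this event the norm is at most 2. Lemma~\ref{lem:T} and \eqref{eq:theta} bound its expectation by $Cb^3r^{10}\sqrt{t/d}$.

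\emph{Step 5: the second norm.} Decompose
\[
\hG P-G=(\hG-G\hP^r)P+G(\hP^r-P^r)P+G(P^{r+1}-I).
\]
The first term is covered by Step 4. For the second, the identities $G=I/t+\gamma GP$ and $\hP^r-P^r=\sum_{j<r}P^{r-1-j}\Delta\hP^j$ bound its cut norm by $2/t+T_4$. The third has cut norm at most $2(r+1)/t$, because $G(I-P)=(I-GP)/t$. Taking expectations proves \eqref{eq:main}.
\end{proof}

\subsection{Community detection}

\begin{lem}[Lemma 5.3 of \citet{lr}]\label{lem:km}
Let $V$ and $\bar V$ be $n\times K$ matrices. Suppose the rows of $\bar V$ are equal within communities and at least $s$ apart between communities. If $24\norm{V-\bar V}_F^2/s^2$ is less than the smallest community size, then a factor-two approximate $K$-means solution for the rows of $V$ misclassifies at most that many nodes, up to a permutation of labels.
\end{lem}

\begin{proof}[Proof of Corollary~\ref{coro}]
Let $x=Gf$ with $f\in[-1,1]^n$. Then $\lambda\norm{x-\Pi x}_2^2\le\ip x{x-Px}\le2/t$. Let $\mathcal C$ be the set of vectors in $[-1,1]^n$ that are constant on communities. For $z\in\mathcal C$, stationarity gives
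\[
\ip z{x-Px}=\sum_{u,v}\pi_uP_{uv}(z_v-z_u)x_v\le2\phi .
\]
Since $x-f=(t-1)(Px-x)$, it follows that $\norm{\Pi x-\Pi f}_1\le2t\phi$. Hence
\begin{equation}\label{eq:cube}
d_H(\hat\cS_t,\mathcal C)\le\mathrm{err}_t+\cut{G-\Pi}\le\mathrm{err}_t+2t\phi+\sqrt{2/(t\lambda)} .
\end{equation}

Let $\zeta$ be the Hausdorff distance between these two sets in the norm $|x|=(n^{-1}\sum_ux_u^2)^{1/2}$. Then $\zeta^2\le2b\,d_H(\hat\cS_t,\mathcal C)$. By \eqref{eq:cube} and Theorem~\ref{thm:main}, it suffices to bound the misclassified proportion by $\zeta^2$ times a constant depending on $K$ and $\alpha$. In doing so we may assume that $\zeta$ is small in terms of $K$ and $\alpha$.

When $x_j$ is chosen, the span of the earlier vectors has dimension less than $K$. So some $z\in\mathcal C$ with $\norm z_\infty=1$ is orthogonal to it in the Euclidean sense, and $|z|\ge\sqrt\alpha$. The distance of $x_j$ from the span is therefore at least $(\sqrt\alpha-\zeta)/\sqrt2\ge\sqrt\alpha/2$. The singular values of $V=n^{-1/2}[x_1,\dots,x_K]$ thus have product at least $(\alpha/4)^{K/2}$. Each is at most $\sqrt K$, so the smallest is at least $\sigma=\{\alpha/(4K)\}^{K/2}$.

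Replacing each $x_j$ by its nearest point in $\mathcal C$ gives a matrix $\bar V$ with $\norm{V-\bar V}_F^2\le K\zeta^2$ and smallest singular value at least $\sigma/2$. Write $\bar V=ZB$, where $Z$ is the membership matrix, whose operator norm is at most $\sqrt n$. The $K\times K$ matrix $B$ has smallest singular value at least $\sigma/(2\sqrt n)$, so its rows are at least $\sigma/\sqrt{2n}$ apart. By Lemma~\ref{lem:km}, the misclassified proportion is at most $48K\zeta^2/\sigma^2$.
\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to prove the two terms separately. In both constructions $\pi$ is uniform.

\emph{The term $\sqrt{t/(kd)}$.} Take two blocks of $d$ nodes, with $P_{uv}=(1-p)/d$ within blocks and $P_{uv}=p/d$ between them. If $z$ is the $\pm1$ block indicator, then by symmetry of $P$,
\[
\sup_{x\in\cS_t}\ip zx=\norm{Gz}_1=\frac1{1+2(t-1)p}.
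\]
This supremum is 1-Lipschitz as a function of the set, with respect to $d_H$. Compare $p_0=1/(2t)$ and $p_1=(1+\eta)p_0$, where $\eta^2=t/(16kd)$. The two suprema differ by at least $\eta/6$. The Kullback--Leibler divergence between the two laws of the data is at most
\[
2dk\,\frac{(p_1-p_0)^2}{p_0(1-p_0)}\le\frac1{12}.
\]
By Pinsker's inequality their total variation distance is less than $1/2$. Every estimator therefore has risk at least $c\eta$ under one of the two.

\emph{The term $1/\sqrt{kt}$.} Arrange $m=\lceil\sqrt t\,\rceil$ blocks in a cycle, each consisting of $d$ pairs of nodes, and let $a(u)\in\mathbb Z_m$ be the block of $u$. Give the two nodes in each pair opposite signs $s_u\in\{-1,1\}$, and let $\eta=1/(4\sqrt k)$. Under $P_s$, node $u$ moves to a uniform node of block $a(u)\pm1$ with probability $(1\pm\eta s_u)/2$. This matrix is doubly stochastic and its entries are at most $1/d$. Write $\cS(s)$ for the corresponding set $\cS_t$.

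Let $\omega$ be one $m$th of a full angle. Take $f_u=\cos(\omega a(u))$, and let $x=Gf\in\cS(s)$. Averaging $x=f/t+\gamma P_sx$ over blocks shows that the mean of $x$ on block $a$ is $\mu\cos(\omega a)$, where $\mu=\{1+(t-1)(1-\cos\omega)\}^{-1}\ge c$. For any other sign pattern $s'$, it follows that
\[
\norm{(P_s-P_{s'})x}_1=2\eta\mu\sin(\omega)\,H(s,s'),\qquad H(s,s')=\frac1n\sum_{u:s_u\ne s'_u}|\sin(\omega a(u))| .
\]
On the other hand, $\norm{x-P_sx}_\infty\le2/t$, and likewise $\norm{x'-P_{s'}x'}_\infty\le2/t$ for every $x'\in\cS(s')$. The triangle inequality gives $\norm{(P_s-P_{s'})x}_1\le4/t+2\norm{x-x'}_1$. Thus
\begin{equation}\label{eq:sep}
d_H(\cS(s),\cS(s'))\ge c\eta\,t^{-1/2}H(s,s')-2/t .
\end{equation}

Given $\tilde\cS$, let $\hat s$ minimize $d_H(\tilde\cS,\cS(\cdot))$, so that $d_H(\cS(\hat s),\cS(s))\le2d_H(\tilde\cS,\cS(s))$. Exchanging the signs in one pair changes the law of the data by a Kullback--Leibler divergence of
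\[
2k\eta\log\frac{1+\eta}{1-\eta}\le\frac38,
\]
and hence by less than $1/2$ in total variation. Under the uniform prior on $s$, each sign is therefore estimated incorrectly with probability at least $1/4$. The average of $|\sin(\omega a)|$ over blocks is at least $1/2$, so $\e H(s,\hat s)\ge1/8$. By \eqref{eq:sep}, the Bayes risk is at least $c/\sqrt{kt}-1/t$. The second term is absorbed by the first when $t\ge Ck$.
\end{proof}

\end{document}
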